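\documentclass[aps,prd,12pt,preprint,tightenlines,
amsfonts,amssymb,amsmath,nofootinbib]{revtex4}
\begin{document}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\title{Passage of self-gravitating strings through the cosmological
singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A test string wound on the collapsing circle of the compactified
Milne (CM) space is known to pass through the singularity. We prove
that zero-mode winding strings still pass when they are the source of
the nonlinear Einstein equations. The source is a classical gas or a
wave function treated in the mean-field approximation. It may have
any amplitude, and no symmetry is assumed in the directions transverse
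to the circle. We classify the collisions at which the transverse
metric stays regular. Each continues into an expanding phase, uniquely
up to one constant. For the wave function we also allow the divergent
gravitational modes that deform the CM singularity into a Kasner one,
and give an exact rule which continues these solutions.
\end{abstract}
\maketitle

\section{Introduction}

A cyclic universe needs a passage from contraction to expansion. The
simplest model of such a passage is the compactified Milne (CM) space,
in which a circle shrinks to a point at $t=0$ and then opens again
\cite{KOSST}. Ma{\l}kiewicz and Piechocki \cite{MP} examined this
model by asking whether a string can cross it. For a string wound on
the circle and lying in its zero mode they found well-defined
trajectories and wave functions (see also \cite{PB,TPS}). Their string
was a test object, and they left its backreaction as the main open
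problem.

There are two reasons to doubt that the passage survives backreaction.
The energy density of moving winding strings diverges as $1/|t|$,
however few they are. Moreover, generic gravitational perturbations
grow as $\ln|t|$ and change the type of the singularity \cite{TPS}.

In this paper we couple the strings to the Einstein equations and
treat both effects nonperturbatively, for smooth inhomogeneous data.
We show that the first effect leaves the CM structure intact exactly
when the momentum density of the strings is the gradient of the rate
at which the circle opens. This gives a classification of regular
collisions and of their continuations. We then include the second
effect, and construct solutions in which an arbitrary smooth wave
function crosses a Kasner deformation of the CM singularity. The
Einstein equations are imposed for $t\neq0$, as in the CM space itself.
The equations of the strings hold also at $t=0$.

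Sec.~II sets up the field equations. Sec.~III shows how to turn an
approximate solution into an exact one. Regular collisions are treated
in Sec.~IV, and the wave function at a deformed singularity in Sec.~V.
In Sec.~VI we compare the results with earlier work and state their
limits.

\section{Field equations of winding strings}

We consider spacetimes of dimension $n+2$, $n\ge2$, with metric
\begin{equation}\label{g}
 g=h+\phi^2d\theta^2 .
\end{equation}
Here $\theta$ has period $2\pi$, $h$ is a Lorentzian metric in the
variables $(t,x)$, and $x$ runs over the torus $\Sigma=\mathbb T^n$.
No field depends on $\theta$. The CM space has flat $h$ and
$\phi=|t|$. Indices $M,N,L$ refer to the whole spacetime, and
$\alpha,\beta$ to $(t,x)$. On $\Sigma$ we use coordinate indices $i,j$
and frame indices $a,b$.

For a zero-mode winding string of tension $\mu_1$ the Nambu--Goto
action reduces to $-\mu\int\phi\,ds_h$, with $\mu=2\pi\mu_1$
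\cite{TPS}. Its constraint is
$h^{\alpha\beta}p_\alpha p_\beta+\mu^2\phi^2=0$. Let $p_t=-H(t,x,p_i)$
be the future-directed root. A collisionless gas of strings has a
distribution function $f(t,x,p_i)\ge0$, and Dirac quantization gives a
complex wave function $\psi(t,x)$. They obey
\begin{equation}\label{matter}
 \partial_tf+\{f,H\}=0,\qquad \Box_h\psi=\mu^2\phi^2\psi .
\end{equation}
In the CM space these equations describe the dynamics found in
\cite{MP}.

We let both $f$ and $\psi$ gravitate; either may be zero. For $\psi$
this is the mean-field approximation, in which many strings share one
state. With $d\omega=d^np/(\sqrt{-h}\,p^t)$, define
\begin{align}
 \tau_{\alpha\beta}&=\int fp_\alpha p_\beta\,d\omega
 +\re(\partial_\alpha\psi^*\partial_\beta\psi)
 -\tfrac12h_{\alpha\beta}
 \big(\nabla\psi^*\cdot\nabla\psi+\mu^2\phi^2|\psi|^2\big),\\
 \sigma&=\mu^2\phi^2\Big(\int f\,d\omega+|\psi|^2\Big),\qquad
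 \lambda=(\sigma-\tr_h\tau)/n .
\end{align}
In units $4G_N=1$ the Einstein equations are
\begin{equation}\label{ein}
 G_{MN}=T_{MN},\qquad T_{\alpha\beta}=\tau_{\alpha\beta}/\phi,\quad
 T^\theta_\theta=-\sigma/\phi,\quad T_{\alpha\theta}=0 .
\end{equation}
Equivalently $R_{MN}=\tilde T_{MN}$, where
$\phi\tilde T_{\alpha\beta}=\tau_{\alpha\beta}+\lambda h_{\alpha\beta}$
and $\phi\tilde T^\theta_\theta=\lambda-\sigma$. For any metric
(\ref{g}), an integration by parts in $p$ gives
\begin{equation}\label{cons}
 \phi\,\nabla^MT_{M\beta}=\int p_\beta\big(\partial_tf+\{f,H\}\big)
 \frac{d^np}{\sqrt{-h}}
 +\re\big[\partial_\beta\psi^*(\Box_h-\mu^2\phi^2)\psi\big].
\end{equation}
Thus $T$ is conserved when (\ref{matter}) holds. The momentum of
$\psi$ is $\varpi=-\sqrt{-h}\,h^{t\beta}\partial_\beta\psi$. If
$f_0,\psi_0,\varpi_0$ are the values of $f,\psi,\varpi$ at $t=0$, the
momentum density of the strings at the singularity is
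\begin{equation}\label{J}
 \cJ_i=\int p_if_0\,d^np-\re(\varpi_0^*\,\partial_i\psi_0).
\end{equation}

In Gaussian coordinates $h=-dt^2+\gamma$. We put
$\Gamma=\gamma+\phi^2d\theta^2$ and
$K=\frac12\Gamma^{-1}\dot\Gamma=k\oplus\ell$, where
$k=\frac12\gamma^{-1}\dot\gamma$ and $\ell=\dot\phi/\phi$. A hat marks
the connection and curvature of $\Gamma$, and $\sqrt\Gamma$ means
$\sqrt{\det\Gamma}$. The Einstein equations consist of
\begin{equation}\label{evol}
 \dot K+(\tr K)K+\widehat{\rm Ric}=\tilde T|_{\rm spatial}
\end{equation}
and the constraints $X=0$, $Y_i=0$, where $X=G_{tt}-T_{tt}$ and
$Y_i=G_{ti}-T_{ti}$:
\begin{equation}\label{XY}
 2X=\hat R+(\tr K)^2-\tr K^2-2T_{tt},\qquad
 Y_i=(\dv_\Gamma K)_i-\partial_i\tr K-T_{ti}.
\end{equation}
If (\ref{matter}) and (\ref{evol}) hold, the spatial part of $G-T$
equals $X\Gamma$. The Bianchi identity then reads
\begin{equation}\label{bianchi}
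 \partial_t(X\det\Gamma)=\det\Gamma\,\dv_\Gamma Y,\qquad
 \partial_t(\sqrt\Gamma\,Y_i)=\sqrt\Gamma\,\partial_iX .
\end{equation}

\section{Approximate and exact solutions}

We work for small $t>0$. A smooth function belongs to $\cA^r$ if each
of its derivatives by $t\partial_t$ and $\partial_x$ is bounded by
$t^r$ times some power of $|\ln t|$. It belongs to $\cB$ if all these
derivatives are bounded. It is {\it flat} if it lies in every $\cA^r$.
For functions of $p$ we include derivatives by $\partial_p$. Products
add the exponents $r$, and $\cA^r\subset\cB$ for $r>0$. Integration
from $t=0$ maps $\cA^{r-1}$ into $\cA^r$ for $r>0$.

Let $(\bar g,\bar f,\bar\psi)$ be given, with $\bar g$ in Gaussian
form. Let $e_a=e_a{}^i\partial_i$ be an orthonormal frame of
$\bar\gamma$ with $\dot e_a=-k_{ab}e_b$, and put $e_0=\partial_t$. We
call these fields an {\it approximate solution} if they satisfy four
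conditions:
\begin{enumerate}
\item[(a)] Eqs.~(\ref{matter}) and (\ref{evol}) hold up to flat errors.
\item[(b)] $X\det\Gamma$ and $\sqrt\Gamma\,Y_i$ lie in $\cA^r$ for some
$r>0$.
\item[(c)] $tK,\ \bar\psi,\ (\sqrt\Gamma/t)^{\pm1}\in\cB$;\quad
$e,\ e^{-1},\ \partial_t\bar\psi\in\cA^{-1/10}$;\quad
$\bar\phi\in\cA^{9/10}$, $1/\bar\phi\in\cA^{-1}$,
$\partial_i\ln\bar\phi\in\cA^0$.
\item[(d)] Either $\bar f=0$, or else $\bar h,e,\bar\phi/t,\bar f$ are
smooth and $\bar h$ is nondegenerate up to $t=0$, $\bar f|_{t=0}\ge0$,
and $\bar f$ is supported in a compact subset of $\{p\ne0\}$.
\end{enumerate}
We now correct such fields to an exact solution. The strategy of
weighted energy estimates around an approximate solution is taken from
\cite{ABIL,FL}.

First, we show that $X$ and $Y$ are flat. By (a) and (\ref{cons}),
Eqs.~(\ref{bianchi}) hold up to flat errors, and by (b) they may be
integrated from $t=0$. If $X\det\Gamma\in\cA^r$, the second equation
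gives $\sqrt\Gamma\,Y\in\cA^r$. The right side of the first is
$\sqrt\Gamma\,\partial_i(\gamma^{ij}\sqrt\Gamma\,Y_j)\in\cA^{r+4/5}$.
Hence $X\det\Gamma\in\cA^{r+9/5}$, and we repeat the argument. All the
Einstein equations therefore hold up to flat errors.

Second, we solve a class of singular systems. Put $D_\alpha=te_\alpha$.
By (c), the coefficients of $D_a$ lie in $\cB$, and so do those in the
expansion of $[D_\alpha,D_\beta]$ in the $D$'s. For unknowns $v(t,x)$
and $w(t,x,p)$, with $U=(v,D_\alpha v)$, consider
\begin{equation}\label{sys}
\begin{split}
 {\sf g}^{\alpha\beta}(t,x,v)\,D_\alpha D_\beta v
 &=F_1(t,x,U)+\int F_2(t,x,p,U)\,w\,d^np,\\
 D_0w+b(t,x,p,U)\cdot\partial_{(x,p)}w&=F_3(t,x,p,U).
\end{split}
\end{equation}
We assume that, for $U$ in a ball about zero, the coefficients and all
their $U$-derivatives lie uniformly in $\cB$. We assume also that
$F_2,F_3,b$ vanish for $p$ outside a fixed compact set, and that
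${\sf g}^{\alpha\beta}-\eta^{\alpha\beta}$, $F_1$, $F_3$ are flat at
$U=0$. We claim that (\ref{sys}) has exactly one flat solution near
$t=0$.

With $v_\alpha=D_\alpha v$, the first equation takes the symmetric
hyperbolic form
\begin{gather*}
 D_0v=v_0,\qquad
 {\sf g}^{ab}D_0v_b-{\sf g}^{ab}D_bv_0=\dots,\\
 -{\sf g}^{00}D_0v_0-2{\sf g}^{0a}D_av_0-{\sf g}^{ab}D_av_b=\dots,
\end{gather*}
where the dots contain no derivatives of $U$ or $w$. The matrix
multiplying $D_0$ is close to the identity for small $t$ and $U$. Fix
$s\ge n+2$, and let $E_s\simeq\|U\|_{H^s}^2+\|w\|_{H^s}^2$ be the
energy defined by this matrix, the norm of $w$ being taken in $(x,p)$.
The moment in (\ref{sys}) is a bounded operation on $H^s$. The usual
commutator and Moser inequalities \cite{Majda} therefore give, as long
as $E_s$ is below a fixed small number,
\begin{equation}\label{energy}
 t\dot E_s\le C_sE_s+C_{s,N}\,t^{2N}\qquad\text{for every }N .
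\end{equation}
The last term comes from $F_1,F_3$ at $U=0$. The constant $C_s$ does
not depend on $N$.

Solve (\ref{sys}) forward from $t_m=2^{-m}$ with zero data. At positive
times this is a regular hyperbolic system coupled to a transport
equation, with the standard local existence, continuation and
persistence of regularity \cite{Majda,CB}. For $2N>C_s$,
Eq.~(\ref{energy}) gives $E_s\le C't^{2N}$ with $C'$ independent of
$m$. Taking $s=n+2$, we see that all these solutions exist up to a
common time $t_0$.

The squared $L^2$ distance $\delta$ between two solutions bounded in
$H^{n+2}$ satisfies $t\dot\delta\le C\delta$. For the $m$-th solution
and any later one, $\delta(t)\le C''(t/t_m)^Ct_m^{2N}$. This tends to
zero when $2N>C$, so the sequence converges. The bounds for larger $s$
and $N$ hold on shorter intervals and pass to the limit. Hence the
limit is flat, its time derivatives being controlled by the equations.
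It is smooth on $(0,t_0]$ by persistence of regularity. For two flat
solutions, $\delta(t)\le(t/t')^C\delta(t')\to0$ as $t'\to0$. The claim
is proved.

Third, we bring the field equations into the form (\ref{sys}). Write
\[
 g=\bar g+u,\qquad \psi=\bar\psi+t^{3/4}\chi,\qquad f=\bar f+w,
\]
with $u_{\alpha\theta}=0$. Let $v$ consist of $\chi$ and the components
of $u$ in the frame $(e_\alpha,\bar\phi^{-1}\partial_\theta)$. Following
DeTurck \cite{DT}, define $W^M=g^{NL}(C-\bar C)^M_{NL}$, where
$C,\bar C$ are the Christoffel symbols of $g,\bar g$. We replace
(\ref{ein}) by
\begin{equation}\label{red}
 R_{MN}-\nabla_{(M}W_{N)}=\tilde T_{MN}.
\end{equation}
Its $\alpha\theta$ components vanish by the symmetry
$\theta\to-\theta$. Its left side is
$-\frac12g^{LL'}\bar\nabla_L\bar\nabla_{L'}u_{MN}$, plus terms linear
in the curvature of $\bar g$ or quadratic in $\bar\nabla u$, with
coefficients smooth in $u$.

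The connection coefficients of the frame are made of $K$,
$e\,\partial e\,e^{-1}$ and $e_a\ln\bar\phi$. By (c) they lie in
$t^{-1}\cB$, so the curvature lies in $t^{-2}\cB$. Thus $t^2$ times the
left side of (\ref{red}) has the required form. The derivatives of
$\psi$ enter $t^2\tilde T$ through $t^{3/2}/\bar\phi\in\cB$ times a
quadratic form in
\begin{equation}\label{dpsi}
 t^{1/4}e_\alpha\psi=t^{1/4}e_\alpha\bar\psi+D_\alpha\chi
 +\tfrac34\delta^0_\alpha\chi,\qquad t^{1/4}e_\alpha\bar\psi\in\cB .
\end{equation}
The mass terms carry the factor $t^2\bar\phi\in\cB$, and the gas the
factor $t^2/\bar\phi\in\cB$. By (\ref{dpsi}), the wave equation for
$\psi$ multiplied by $t^{5/4}$ also has the required form.

If $\bar f=0$ we take $f=0$. Otherwise, by (d), $H$ is a smooth
function of $(t,x,p,u)$ up to $t=0$ for $p\ne0$. We cut off $H$ and the
moments in $p$, outside a neighborhood of the support of $\bar f$.
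Since $t\partial_iu$ is a smooth combination of the $D_au$, the Vlasov
equation multiplied by $t$ is the second line of (\ref{sys}). By the
first step, all right sides are flat at $U=w=0$. We obtain a flat
solution $(u,\chi,w)$. The function $f$ is constant along
characteristics that are smooth up to $t=0$. Hence $f\ge0$, and the
cutoff plays no role for small $t$.

Finally, we recover the Einstein equations. By (\ref{cons}) $T$ is
conserved, so the divergence of the trace-reversed Eq.~(\ref{red})
gives $\Box_gW_M+R_M{}^NW_N=0$. Multiplied by $t^2$, this is a system
(\ref{sys}) of which zero is a solution. Since $W$ is flat, $W=0$.

Thus {\it every approximate solution differs by flat terms from an
exact solution of (\ref{matter}) and (\ref{ein}). In the gauge $W=0$
that solution is unique.}

\section{Classical dynamics of gravitating strings}

We call a solution an {\it outgoing regular collision} if
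$h,\phi,f,\psi$ are smooth on $[0,t_0)\times\Sigma$, the metric $h$ is
Lorentzian there, and the boundary $t=0$ is spacelike. We require that
$\phi=0$ on the boundary, with normal derivative $\zeta(x)>0$. We also
require $f$ to be supported in a compact subset of $\{p\neq0\}$, as is
usual for massless particles. An {\it incoming} regular collision is
the time reverse of an outgoing one. In both, only the circle
degenerates, and $2\pi\zeta$ is the local rapidity of the CM cone. We
keep $\psi$ in this section, since it causes no extra work.

The data of a collision are $(\gamma_0,\zeta,f_0,\psi_0,\varpi_0)$,
where $\gamma_0$ is the metric induced on $t=0$. In Gaussian
coordinates based on the boundary, Eq.~(\ref{evol}) becomes
\begin{align}
 \partial_t(\phi k)+\phi\big(k\tr k+{\rm Ric}(\gamma)\big)
 -\nabla\nabla\phi&=\tau_\perp+\lambda,\label{ek}\\
 \ddot\phi+\dot\phi\tr k-\Delta\phi&=\lambda-\sigma.\label{ephi}
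\end{align}
Here $\tau_\perp=(\tau^i{}_j)$, and $\nabla,\Delta$ belong to $\gamma$.
The constraints (\ref{XY}) become
\begin{align}
 \phi X&=\tfrac12\phi\big(R(\gamma)+(\tr k)^2-\tr k^2\big)
 +\dot\phi\tr k-\Delta\phi-\tau_{tt},\label{cX}\\
 \phi Y_i&=\phi(\nabla_jk^j_i-\partial_i\tr k)+k^j_i\partial_j\phi
 -\partial_i\dot\phi-\tau_{ti}.\label{cY}
\end{align}
At $t=0$ we have $\sqrt\gamma\,\tau_{ti}=-\cJ_i$. Hence $Y=0$ requires
\begin{equation}\label{mom}
 \sqrt{\gamma_0}\;d\zeta=\cJ .
\end{equation}
We show that this is the only restriction on the data.

First, we find the Taylor series in $t$. Suppose that $\gamma,f$ are
known through order $m$, and $\phi,\psi$ through order $m+1$. For $m=0$
this is the content of the data. After an index is lowered, all terms
of (\ref{ek}) are symmetric, and the first is
$\frac12\partial_t(\phi\dot\gamma)
-\frac12\phi\,\dot\gamma\gamma^{-1}\dot\gamma$. The coefficient of $t^m$
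in (\ref{ek}) therefore has the form
\[
 \tfrac12(m+1)^2\,\zeta\,\gamma_{m+1}=\text{known terms}.
\]
This fixes $\gamma_{m+1}$. The coefficients of $t^m$ in (\ref{ephi})
and (\ref{matter}) then fix $\phi_{m+2}$, $\psi_{m+2}$ and $f_{m+1}$.
Each $f_m$ is supported in the support of $f_0$, where
$H=(\gamma^{ij}p_ip_j+\mu^2\phi^2)^{1/2}$ is smooth.

Second, Borel's lemma gives smooth fields $(\bar g,\bar f,\bar\psi)$
with these series. They satisfy (a), (c) and (d). By (\ref{cX}) and
(\ref{cY}), $\phi X$ and $\phi Y$ are smooth, and $\phi Y$ vanishes at
$t=0$ when (\ref{mom}) holds. So (b) holds with $r=1$. Sec.~III gives
an exact solution. It is a regular collision with the prescribed data,
because the corrections are flat.

Finally, take any outgoing regular collision with the same data. In
Gaussian coordinates it has the Taylor series just found, so it differs
from the barred fields by flat terms. A map
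$\Phi(t,x)=(t,x)+t\xi(t,x)$, with $\theta$ unchanged, takes it to the
gauge $W=0$ if $\Phi$ is a wave map from $g$ to $\bar g$:
\[
 \Box_h\Phi^\alpha+\frac{\nabla\phi\cdot\nabla\Phi^\alpha}{\phi}
 +\bar C^\alpha_{\beta\beta'}(\Phi)\,
 \nabla\Phi^\beta\cdot\nabla\Phi^{\beta'}
 -\frac{(\bar\phi\bar\nabla^\alpha\bar\phi)(\Phi)}{\phi^2}=0 .
\]
The functions $t/\phi$ and $\bar\phi(\Phi)/t$ are smooth in
$(t,x,\xi)$, and at $\xi=0$ the left side is the flat vector
$-W^\alpha$. Multiplied by $t$, this is therefore a system (\ref{sys})
for $\xi$. Its flat solution defines a diffeomorphism near the boundary
which fixes $\Sigma$. By the uniqueness in Sec.~III, it carries the
given collision to the one we constructed.

We can now cross the singularity. Time reversal changes the sign of
$\cJ$. An incoming collision, with $\dot\phi\to-\zeta_-$, thus obeys
$\sqrt{\gamma_0}\,d\zeta_-=-\cJ$. We join it to an outgoing one with
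the same $\gamma_0$, so that $h$ is continuous. Eqs.~(\ref{matter})
hold across $t=0$ in the sense of distributions exactly when $f$,
$\psi$ and $\varpi$ are continuous. Then $\cJ$ is the same on both
sides, and (\ref{mom}) is equivalent to
\begin{equation}\label{sum}
 \zeta_+(x)+\zeta_-(x)=c,\qquad c=\text{const}.
\end{equation}
The joined metric $h$ is Lipschitz. The Hamiltonian $H$ is continuous
in $t$ and smooth in $(x,p)$, so each string of the gas has a unique
$C^1$ trajectory through $t=0$. We have proved the following.

{\it Smooth data $(\gamma_0,\zeta,f_0,\psi_0,\varpi_0)$, with $\zeta>0$
and $f_0\ge0$ compactly supported in $\{p\ne0\}$, belong to an outgoing
regular collision if and only if (\ref{mom}) holds. Near $t=0$ the
collision is unique up to diffeomorphism. Every incoming regular
collision can be continued to an outgoing one, with $h$ continuous and
(\ref{matter}) valid across $t=0$. There is exactly one such
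continuation for each constant $c>\max\zeta_-$ in (\ref{sum}).}

The freedom in $c$ is present already in flat space, where cones of
different rapidities may be joined. The choice
$c=\max\zeta_-+\min\zeta_-$ is always allowed and is symmetric under
time reversal. For $\cJ=0$ it gives $\zeta_+=\zeta_-$. No smallness is
needed: any $\gamma_0$, any constant $\zeta$ and any admissible $f_0$
even in $p$ solve (\ref{mom}) with $\psi=0$.

The leading effect of the strings follows from (\ref{ek}) at $t=0$:
\begin{equation}
 k|_{t=0^\pm}=\pm(\tau_\perp+\lambda)/\zeta_\pm,\qquad
 \tr k|_{t=0^\pm}=\pm\tau_{tt}/\zeta_\pm .
\end{equation}
The divergent energy density produces only a finite kink, at which the
transverse volume turns from contraction to expansion. This is special
to sources like winding strings. By (\ref{cX}), $\phi G_{tt}$ is
bounded at any regular collision, so the total energy is bounded. A
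quantum with momentum $p_\theta\neq0$ along the circle has energy at
least $|p_\theta|/\phi$. A gas of such quanta is therefore incompatible
with a regular collision.

For a homogeneous gas the expansion lasts forever. Take $\psi=0$,
constant $\gamma_0$ and $\zeta$, and $f_0=f_0(p)\not\equiv0$ with
$\cJ=0$. By uniqueness the solution does not depend on $x$. Then
$f=f_0$, and (\ref{evol}) is an ordinary differential equation which
preserves the constraints. For $\Theta=\tr K$ we find
\[
 \Theta^2=\tr K^2+2\tau_{tt}/\phi>0,\qquad
 \dot\Theta=-\tr K^2-(\tau_{tt}-2\sigma/n)/\phi\le0,
\]
since $\sigma\le\tau_{tt}$ and $n\ge2$. So $\Theta$ stays positive and
does not increase, and $\tr K^2\le\Theta^2$ is bounded away from $t=0$.
Hence $\Gamma$, $\Gamma^{-1}$ and $\dot\Gamma$ stay bounded on finite
intervals of positive time. The same holds for negative time. The
joined solution exists for all real $t$ and is singular only at $t=0$.

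\section{Quantum dynamics of gravitating strings}

Regular collisions do not contain the gravitational modes that grow as
$\ln|t|$. We now include these modes, with the wave function as the
source and $f=0$.

The geometric data are a metric $\gamma_*$ on $\Sigma$, a function
$\zeta>0$, and a trace-free $\gamma_*$-symmetric tensor $S=(S^i{}_j)$
with $|S|=(\tr S^2)^{1/2}\le\zeta/10$. From them we define
\begin{gather}
 \nu=\Big(1+\frac{n+1}{n}\frac{|S|^2}{\zeta^2}\Big)^{-1/2},\qquad
 P=\frac{1-\nu}{n+1}+\frac{\nu S}{\zeta},\qquad
 q=\frac{1+n\nu}{n+1},\label{Pq}\\
 \Gamma_0=\gamma_0+\kappa^2d\theta^2=\nu^{-2/(n+1)}\Gamma_*,\qquad
 \Gamma_*=\gamma_*+\zeta^2d\theta^2 .\label{G0}
\end{gather}
The matrix $\cP=P\oplus q$ obeys the Kasner relations
$\tr\cP=\tr\cP^2=1$. Every block-diagonal Kasner matrix with
$q>1/(n+1)$ has the form (\ref{Pq}). Moreover
$1-q\le|S|^2/(2\zeta^2)\le1/200$, so that $\tr P^2=1-q^2\le1/100$. We
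seek a solution with leading behavior
\begin{equation}\label{kas}
 g\simeq-dt^2+\gamma_0(t^P\cdot\,,t^P\cdot)+\kappa^2t^{2q}d\theta^2,
 \qquad \psi\to\psi_0,\quad\varpi\to\varpi_0 .
\end{equation}
For $S=0$ this is the behavior of Sec.~IV. To first order in $S$, the
transverse metric acquires the divergent term $2(S/\zeta)\ln t$.

First, we solve the evolution equations up to flat errors. Choose a
$\gamma_0$-orthonormal frame $e^{(0)}$, in which $P$ is a symmetric
matrix. Duhamel's formula for the derivatives of a matrix exponential
gives $t^{\pm P}\in\cA^{-1/10}$, whatever the multiplicities of the
eigenvalues. The unknown is $Z=(\cK,\varpi)$, with $\cK$ symmetric and
block diagonal. Put $Z_0=(\cP,\varpi_0)$. When $Z-Z_0\in\cA^{1/2}$, we
define for small $t$
\begin{gather*}
 V=\int_0^t\tr\cK\,dt',\qquad K=k\oplus\ell=\cK/V,\qquad
 \phi=\kappa t^q\exp\int_0^t(\ell-q/t')\,dt',\\
 e=t^{-P}(1+y)e^{(0)},\qquad
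 \dot y=-t^P(k-P/t)\,t^{-P}(1+y),\quad y(0)=0 .
\end{gather*}
Here $V/t-1$ and $tK-\cP$ lie in $\cA^{1/2}$. The coefficient in the
equation for $y$ lies in $\cA^{-7/10}$ and is integrable. Gronwall's
inequality, applied to this equation and its derivatives, gives
$y\in\cA^{3/10}$. Let $\gamma$ be the metric for which $e$ is
orthonormal. Since $\dot e=-ke$, the matrix $K$ represents
$\frac12\Gamma^{-1}\dot\Gamma$ in this frame, and
$\sqrt\Gamma=V\sqrt{\Gamma_0}$. We set
$\psi=\psi_0+\int_0^t\varpi/\sqrt\gamma\,dt'$. These fields satisfy (c).

Eq.~(\ref{evol}) and the wave equation now read $\dot Z={\cal N}(Z)$,
where, with frame components in the first entry,
\[
 {\cal N}(Z)=\Big(V(\tilde T|_{\rm spatial}-\widehat{\rm Ric}),\ \
 \partial_i(\sqrt\gamma\,\gamma^{ij}\partial_j\psi)
 -\mu^2\phi^2\sqrt\gamma\,\psi\Big).
\]
The spatial connection coefficients lie in $\cA^{-3/10}$, so
$\widehat{\rm Ric}\in\cA^{-3/5}$. Also $\tau,\gamma^{ij}\in\cA^{-1/5}$
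and $V/\phi,\sqrt\gamma\in\cA^0$. Hence ${\cal N}(Z)\in\cA^{-1/5}$, and
the map
\[
 {\cal T}Z=Z_0+\int_0^t{\cal N}(Z)\,dt'
\]
preserves our class of unknowns.

Suppose that $Z-Z'\in\cA^r$ with $r\ge1/2$. The relative differences of
$V,\phi,\sqrt\gamma$ then lie in $\cA^r$, as do the differences of $tK$
and $\psi$. The difference of $y$ lies in $\cA^{r-1/5}$. Those of
$e^{\pm1}$ and $e_\alpha\psi$ lie in $\cA^{r-3/10}$. It follows that
${\cal N}(Z)-{\cal N}(Z')\in\cA^{r-2/5}$, and so
\begin{equation}\label{gain}
 {\cal T}Z-{\cal T}Z'\in\cA^{r+3/5}.
\end{equation}
The iterates $Z_m={\cal T}^mZ_0$ thus satisfy
$Z_{m+1}-Z_m\in\cA^{1/2+3m/5}$. As in Borel's lemma, we multiply these
differences by cutoffs supported in rapidly shrinking intervals of $t$,
and sum them. This gives $Z$ with $Z-Z_m\in\cA^{1/2+3m/5}$ for every
$m$. By (\ref{gain}), $Z-{\cal T}Z$ is flat, which is condition (a).

Second, we examine the constraints. The Kasner relations give
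\[
 2V^2X=(\tr\cK)^2-\tr\cK^2+V^2(\hat R-2T_{tt})\in\cA^{1/2}.
\]
For the momentum constraint we use
\[
 \sqrt\Gamma\,(\dv_\Gamma K)_i=\partial_j(\sqrt{\Gamma_0}\,Vk^j{}_i)
 +\sqrt{\Gamma_0}\,\big[\tr(Vk\,\partial_ie\,e^{-1})
 -V\ell\,\partial_i\ln\phi\big].
\]
Up to terms in $\cA^{3/10}$, we may replace $Vk$ by $P$, $V\ell$ by $q$,
$y$ by zero and $\phi$ by $\kappa t^q$. In the bracket, the coefficient
of $\ln t$ is then $-\frac12\partial_i(\tr P^2+q^2)=0$. What remains is
$\sqrt{\Gamma_0}\,\dv_{\Gamma_0}\cP$. Also
$V\partial_i\tr K\in\cA^{1/2}$ and
$\sqrt\Gamma\,T_{ti}=\re(\varpi^*\partial_i\psi)$. Therefore
\[
 \sqrt\Gamma\,Y-\sqrt{\Gamma_0}\,\dv_{\Gamma_0}\cP-\cJ\in\cA^{3/10}.
\]

The variables (\ref{Pq}) and (\ref{G0}) make this constraint linear.
Put ${\cal Q}=(S/\zeta)\oplus1$. The trace-free part of $\cP$ is $\nu$
times that of ${\cal Q}$, both traces are constant, and
$\sqrt{\Gamma_*}=\nu\sqrt{\Gamma_0}$. The divergence of a trace-free
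symmetric tensor density of type $(1,1)$ depends only on the conformal
class of the metric \cite{York}. Hence
\[
 \sqrt{\Gamma_0}\,\dv_{\Gamma_0}\cP
 =\sqrt{\Gamma_*}\,\dv_{\Gamma_*}{\cal Q}
 =\sqrt{\gamma_*}\,(\dv_{\gamma_*}S-d\zeta).
\]
So (b) holds precisely when
\begin{equation}\label{mom2}
 \sqrt{\gamma_*}\;\dv_{\gamma_*}(\zeta-S)=\cJ .
\end{equation}
In that case Sec.~III gives an exact solution. In the frame
$t^{-P}e^{(0)}$, the error in (\ref{kas}) is governed by
$t^{-P}y\,t^P\in\cA^{1/10}$, and is therefore $O(t^{1/20})$.

Eq.~(\ref{mom2}) prescribes the divergence of the otherwise arbitrary
symmetric tensor $\zeta-S$. It is solvable whenever $\cJ$ is orthogonal
to the Killing fields of $\gamma_*$ \cite{BE}. Adding a large constant
to $\zeta$ then ensures $|S|\le\zeta/10$. If $\gamma_*$ has no Killing
fields, every smooth pair $(\psi_0,\varpi_0)$ thus occurs, with any
amplitude.

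Finally, we cross the singularity. The incoming solutions are the time
reverses of those just constructed. Their data
$(\gamma_*,\zeta_-,S_-)$ obey (\ref{mom2}) with $-\cJ$ on the right. In
a fixed unit of time, we keep $\gamma_*,\psi_0,\varpi_0$ and put
\begin{equation}\label{rule}
 \zeta_+=c-\zeta_-,\qquad S_+=-S_-,\qquad
 c>\max(\zeta_-+10|S_-|).
\end{equation}
The new data satisfy (\ref{mom2}) and $|S_+|\le\zeta_+/10$, so they
have an outgoing solution. Both $\psi$ and $\varpi$ are continuous at
$t=0$. The other terms in
$\partial_\alpha(\sqrt{-h}\,h^{\alpha\beta}\partial_\beta\psi)
=\mu^2\phi^2\sqrt{-h}\,\psi$ are $O(|t|^{-1/2})$, hence integrable.
This equation therefore holds across $t=0$ in the sense of
distributions. We have proved the following.

{\it For all smooth data $(\gamma_*,\zeta,S,\psi_0,\varpi_0)$ with
$\zeta>0$ and $|S|\le\zeta/10$ which obey (\ref{mom2}),
Eqs.~(\ref{matter}) and (\ref{ein}) have a smooth solution near the
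singularity with $f=0$ and the behavior (\ref{kas}). Every incoming
solution of this kind is continued to an outgoing one by (\ref{rule}).
The wave function solves its equation across $t=0$, and its
Klein--Gordon norm ${\rm Im}\int_\Sigma\varpi^*\psi\,d^nx$ is conserved
through the singularity.}

For $S=0$ the rule reduces to (\ref{sum}). The geometric data consist
of $n(n+1)$ functions, subject to $n$ constraints and $n$ changes of
coordinates. This leaves $n^2-n$ free functions, as many as in the
regular Cauchy problem for metrics (\ref{g}). Regular collisions
contain half of that number.

\section{Conclusions}

The passage of zero-mode winding strings found in \cite{MP} does not
depend on their being test objects. With nonlinear backreaction, every
regular collision re-expands, and the outgoing solution is determined
up to one number. The wave function also crosses when the divergent
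gravitational modes are present.

Earlier extensions of \cite{MP,TPS} treat excited strings, membranes or
Kasner geometries in a fixed background \cite{MP2,NT,CNT}. Turok, Perry
and Steinhardt \cite{TPS} estimated the backreaction of the winding
states produced at the collision. Berkooz, Pioline and Rozali
\cite{BPR} included winding strings in homogeneous Einstein equations.
They found smooth bounces in low dimension, for initial conditions not
compatible with the Milne geometry. Inhomogeneous gravitational fields
were matched across the CM singularity at linear order in \cite{TTS},
by a different prescription. We know of no earlier nonlinear and
inhomogeneous treatment with the winding strings as the source.

Horowitz and Polchinski \cite{HP} argued that a single particle makes
such an orbifold collapse. Their mechanism uses the blueshift along the
circle, which uniformly winding strings do not feel. Our results agree
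with theirs for quanta with $p_\theta\ne0$. They show that the
conclusion does not extend to the winding sector considered here.

Solutions with prescribed singularities have been constructed for other
sources. There are analytic results for vacuum Cauchy horizons
\cite{Mon} and for quiescent singularities \cite{AR,DHRW}, and smooth
ones in four dimensions \cite{FL,FG}. Isotropic singularities with
massless Vlasov matter are treated in \cite{AT}. Our construction
adapts these methods to a source whose mass vanishes with the circle.
Le~Floch, LeFloch and Veneziano \cite{LLV} classified pointwise
junction rules for the four-dimensional Einstein--scalar system, and
used them to join analytic solutions. The rule (\ref{rule}) is of that
pointwise kind. The feature added here is the momentum carried through
the singularity by the strings. It forces (\ref{sum}), and excludes a
simple mirror continuation of the geometry whenever $\cJ\ne0$.

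The results have definite limits. They concern zero modes and metrics
of the form (\ref{g}). Apart from the homogeneous gas, they are local
in time. The curvature in general diverges at $t=0$. We have omitted
pair creation, vacuum polarization, the dilaton, the two-form field and
string corrections to the Einstein equations. In Sec.~V we have not
included the gas, and have not proved geometric uniqueness or that the
solutions fill an open set of Cauchy data. For $S\neq0$ the rule
(\ref{rule}) is a consistent choice, and is not forced by the field
equations. Deriving it, together with the value of $c$, would require a
microscopic description of the collision.

\end{document}
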